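\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}

\title{Sharp conditions on the normal flux for the existence of weak solutions of a vorticity seeding model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations with Navier's friction law and a prescribed normal flux $g$. Berselli and Romito proved that the planar problem is well posed if $g$ has more than half a time derivative. We show that no time regularity is needed: in two dimensions a weak solution exists, and is unique, exactly when $g$ is the normal trace of a solenoidal field in the energy class.

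In three dimensions this condition does not guarantee a Leray--Hopf solution, even for an unforced fluid starting from rest. We determine the missing integrability. Apart from the pair $(s,q)=(\infty,2)$, the additional hypothesis $g\in L^s(0,T;L^q(\Gamma))$ gives a global Leray--Hopf solution for all initial data and forces of finite energy if and only if $1/s+1/q\le1/2$. Finally, in two dimensions we obtain the optimal rate of convergence to the no-slip solution, which is the first power of the slip length.
\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected open set with smooth boundary $\Gamma$ and outward normal $n$, and let $0<T<\infty$. We consider a viscous fluid that slips along the wall and is also blown and sucked through it:
\begin{equation}\label{main}
\begin{cases}
\partial_tu-\Div\D(u)+(u\cdot\nabla)u+\nabla p=f,\qquad \Div u=0&\text{in }\Omega\times(0,T),\\
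u\cdot n=g,\qquad u_\tau+\delta\,(\D(u)n)_\tau=0&\text{on }\Sigma=\Gamma\times(0,T),\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\D(u)$ is the symmetric part of $\nabla u$, the subscript $\tau$ denotes the tangential part, and $\delta>0$ is the slip length. Following a proposal of Layton, Berselli and Romito~\cite{BR} studied \eqref{main} as a near wall model for Large Eddy Simulation. The flux stands for unresolved fluctuations, so it should be allowed to be as rough in time as possible. Our purpose is to find out how rough it can be.

\subsection{Earlier results on permeable walls}
For $d=2$, existence and uniqueness of weak solutions are proved in~\cite{BR} for
\begin{equation}\label{BRhyp}
g\in H^{1/2+\ep}(0,T;H^{1/2}(\Gamma)),
\end{equation}
and it is remarked that for $d=3$ the method is only local in time. Chemetov and Cipriano~\cite{CC14} treat a closely related planar problem by lifting $g$ to a harmonic gradient. They assume $g\in H^1(0,T;H^{-1/2}(\Gamma))\cap L^4(0,T;W^{1-1/p,p}(\Gamma))$ with $p>2$; see also their work on optimal control~\cite{CC18}. For Dirichlet data, Raymond~\cite{Ray} separates the solution from its gradient part, and Farwig, Kozono and Sohr~\cite{FKS} construct global Leray--Hopf solutions in three dimensions by perturbing a lifting that lies in a Serrin class. Our existence proofs combine these ideas. The main novelty of this paper lies in the non-existence results, which show that the conditions so obtained are sharp.

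These results differ in kind from the constructions of singular forced flows with impermeable walls or in the whole space, such as~\cite{BY,GG}. There regularity is lost but a Leray--Hopf solution survives. Here the flow leaves the energy class itself.

As for the limit $\delta\to0$, it is shown in~\cite{BR} that the solution with flux $\delta g$ converges to the no-slip solution at the rate $\delta^{1/3}$ in the energy norm. For $g=0$ this limit was studied by Kelliher~\cite{Kel}, and Amrouche, Escobedo and Ghosh~\cite{AEG} obtain the rate $\delta^{1/2}$ for regular solutions.

\subsection{Setting of the problem}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\Omega)$, with a subscript $\Gamma$ for $L^2(\Gamma)$. Let
\[
H=\{u\in L^2(\Omega):\Div u=0,\ u\cdot n=0\},\qquad V=H\cap H^1(\Omega),
\]
let $P$ be the orthogonal projection onto $H$, and set
\[
a(u,\varphi)=(\D(u),\D(\varphi))+\frac1\delta(u_\tau,\varphi_\tau)_\Gamma,\qquad
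b(u,v,\varphi)=\int_\Omega(u\cdot\nabla)v\cdot\varphi\,dx.
\]
The energy class is $X=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$. By the trace theorems, the normal trace of a solenoidal field in $X$ belongs to
\[
\G=\Big\{g\in L^\infty(0,T;H^{-1/2}(\Gamma))\cap L^2(0,T;H^{1/2}(\Gamma)):\ \int_\Gamma g\,dS=0\text{ for a.e. }t\Big\}.
\]

Throughout, $u_0\in L^2(\Omega)$ is solenoidal and $f\in L^2(0,T;V')$. A \emph{weak solution} of \eqref{main} is a solenoidal $u\in X$ with $u\cdot n=g$, such that $U=Pu$ is weakly continuous in $H$, $U(0)=Pu_0$, and
\begin{equation}\label{weak}
\frac{d}{dt}(U,\varphi)+a(u,\varphi)+b(u,u,\varphi)=\langle f,\varphi\rangle\qquad\forall\,\varphi\in V
\end{equation}
in the sense of distributions. Only $Pu_0$ can be prescribed, since $u-Pu$ is determined by $g$. If $g$ is continuous in $H^{-1/2}(\Gamma)$ and $g(0)=u_0\cdot n$, the initial condition says that $u(0)=u_0$.

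A weak solution is a \emph{Leray--Hopf solution} if, for $t_0=0$ and for almost every $t_0$,
\begin{equation}\label{EI}
\frac12\|U(t)\|^2+\int_{t_0}^t\big[a(u,U)+b(u,u,U)-\langle f,U\rangle\big]\le\frac12\|U(t_0)\|^2
\end{equation}
for every $t>t_0$ such that the integrand is summable on $(t_0,t)$. We call these times $t_0$ \emph{admissible}. For $g=0$ this is the usual strong energy inequality. In our existence theorems the integrand is summable on all of $(0,T)$.

\subsection{Main results}
In the plane, the obvious necessary condition is sufficient.

\begin{theorem}\label{th2D}
Let $d=2$. Problem \eqref{main} has a weak solution if and only if $g\in\G$. The solution is unique, $Pu\in C([0,T];H)$, and \eqref{EI} holds with equality.
\end{theorem}

In three dimensions there is a threshold of Serrin type.

\begin{theorem}\label{th3D}
Let $d=3$, and let $\Omega$, $T$, $\delta$ be arbitrary.
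\begin{itemize}
\item[(i)] If $g\in\G\cap L^s(0,T;L^q(\Gamma))$ with $2<q\le\infty$ and $\frac1s+\frac1q\le\frac12$, then \eqref{main} has a Leray--Hopf solution for every $u_0$ and $f$. This applies in particular to $g\in\G\cap L^4(0,T;H^{1/2}(\Gamma))$.
\item[(ii)] There are $f\in L^2(0,T;V')$ and $g\in\G\cap C([0,T];H^{-1/2}(\Gamma))$, with
\[
g\in L^s(0,T;L^q(\Gamma))\ \text{ whenever }\tfrac1s+\tfrac1q>\tfrac12,\qquad
g\in L^s(0,T;H^{1/2}(\Gamma))\ \text{ for all }s<4,
\]
such that \eqref{main} with $u_0=0$ has no Leray--Hopf solution.
\end{itemize}
\end{theorem}

Part (i) gives global existence under \eqref{BRhyp}. Part (ii) uses a force, but Theorem~\ref{th2D} fails in three dimensions even without one.

\begin{theorem}\label{thfree}
Let $d=3$, and let $\Omega$, $T$, $\delta$ be arbitrary. There is $g\in\G\cap C([0,T];H^{-1/2}(\Gamma))$, smooth on $\Gamma\times[0,T)$, such that \eqref{main} with $u_0=0$ and $f=0$ has no Leray--Hopf solution. Moreover, $g\in L^s(0,T;L^q(\Gamma))$ whenever $\frac2s+\frac1q>1$.
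\end{theorem}

In both counterexamples the data can be taken arbitrarily small in any finite number of the norms listed.

For the last result let $d=2$, $u_0\in V\cap H^1_0(\Omega)$ and $f\in L^2(\Omega\times(0,T))$. Let $v$ be the solution of the Navier--Stokes equations with these data and $v=0$ on $\Sigma$, and let $\sigma=(\D(v)n)_\tau$ be its wall shear stress.

\begin{theorem}\label{thlim}
Let $\alpha\ge1$, $0\le\beta\le\frac14$ and $g\in\G\cap H^\beta(0,T;L^2(\Gamma))$. For $0<\delta\le1$, the solution $u_\delta$ of \eqref{main} with flux $\delta^\alpha g$ satisfies
\[
\|u_\delta-v\|_X\le C\big(\delta+\delta^{\alpha+2\beta-\frac12}\big),\qquad \|(u_\delta)_\tau\|_{L^2(\Sigma)}\le C\delta,
\]
with $C$ independent of $\delta$. On the other hand,
$\liminf_{\delta\to0}\delta^{-1}\|u_\delta-v\|_X\ge c\|\sigma\|_{L^2(\Sigma)}$ with $c=c(\Omega)>0$.
\end{theorem}

Thus for $\alpha=1$ and $g$ as in \eqref{BRhyp}, the rate $\delta^{1/3}$ becomes $\delta$, which is exact unless $\sigma=0$. For Layton's scaling $\alpha=2$, the rate $\delta$ holds for every $g\in\G$.

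\begin{remark}
Three points are not decided here. The first is the pair $(s,q)=(\infty,2)$ in Theorem~\ref{th3D}. The second is the range $\frac2s+\frac1q\le1<\frac2s+\frac2q$ when $f=0$; this range is empty for $q=\infty$. The third is whether the data of our counterexamples admit weak solutions that violate \eqref{EI}.
\end{remark}

\section{Existence and uniqueness of weak solutions}
In this section we prove Theorem~\ref{th2D} and Theorem~\ref{th3D}(i), together with a comparison lemma used in the rest of the paper.

\subsection{Function spaces}
By Korn's inequality, $|\varphi|_a^2:=a(\varphi,\varphi)\ge c\|\varphi\|_{H^1}^2$ on $V$, with $c$ independent of $\delta\le1$. Until Section~\ref{seclim}, $\delta$ is fixed and constants may depend on it. We abbreviate $L^s(0,T;Y)$ by $L^sY$. We measure errors in the force by
\[
\|F\|_*=\sup\Big\{\int|\langle F,\varphi\rangle|\,dt:\ \varphi\in X\cap L^2V,\ \|\varphi\|_X\le1\Big\},
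\]
and use the same notation on subintervals. This norm is dominated by those of $L^2V'$ and $L^1L^2$. For $d=2$ it is also dominated by that of $L^{4/3}L^{4/3}$, because
\begin{equation}\label{lady}
\|\varphi\|_{L^4}\le C\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2}\qquad(d=2).
\end{equation}

\subsection{The linear stationary problem}
For $g\in\G$ let $h=\nabla\phi$, where at each time $\Delta\phi=0$ in $\Omega$ and $\partial_n\phi=g$ on $\Gamma$. Then $\|h\|\le C\|g\|_{H^{-1/2}}$ and $\|h\|_{H^1}\le C\|g\|_{H^{1/2}}$, so $h\in X$. Every solenoidal $u$ with flux $g$ equals $Pu+h$. Since $h$ is orthogonal to $H$, its time derivative never appears in \eqref{weak}.

For $\varphi\in V$ we have $b(\varphi,\varphi,\varphi)=0$ and $b(h,h,\varphi)=\frac12\int\varphi\cdot\nabla|h|^2=0$. Hence
\[
Q(\varphi):=b(\varphi+h,\varphi+h,\varphi)=b(h,\varphi,\varphi)-b(\varphi,\varphi,h)
\]
is a quadratic form on $V$, depending on time.

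\begin{lemma}\label{lemQ}
The estimate
\begin{equation}\label{Qest}
|Q(\varphi)|\le m(t)\,\|\varphi\|^{2/s}\|\varphi\|_{H^1}^{2-2/s}\qquad\forall\,\varphi\in V
\end{equation}
holds for $d=2$ with $s=4$ and $m=C\|h\|_{L^4}$. It holds for $d=3$ with $2<q\le\infty$, $\frac1s+\frac1q=\frac12$ and $m=C\|g\|_{L^q(\Gamma)}$.
\end{lemma}

\begin{proof}
We have $|Q(\varphi)|\le2\int|h||\varphi||\nabla\varphi|$, so the planar case follows from \eqref{lady}.

Let $d=3$, $q<\infty$ and $r=3q/2$. The trace maps $W^{1,r'}(\Omega)$ into $L^{q'}(\Gamma)$, so the $L^r$ theory of the weak Neumann problem gives $\|h\|_{L^r}\le C\|g\|_{L^q(\Gamma)}$. We conclude by H\"older's inequality and $\|\varphi\|_{L^{2r/(r-2)}}\le C\|\varphi\|^{1-2/q}\|\varphi\|_{H^1}^{2/q}$.

Let $q=\infty$. The term $b(h,\varphi,\varphi)=\frac12\int_\Gamma g|\varphi|^2$ is bounded by means of $\|\varphi\|_\Gamma^2\le C\|\varphi\|\|\varphi\|_{H^1}$. The Neumann function satisfies $|\nabla_x^2N(x,y)|\le C|x-y|^{-3}$, whence $|\nabla h(x)|\le C\|g\|_{L^\infty}/\operatorname{dist}(x,\Gamma)$. So the mean oscillation of $h$ on cubes contained in $\Omega$ is at most $C\|g\|_{L^\infty}$. By Jones' theorem~\cite{Jon}, $h$ extends to $BMO(\R^3)$ with a comparable bound. The extension $\varphi_0$ of $\varphi$ by zero is solenoidal in $\R^3$. If $\varphi_1$ is an $H^1$ extension of $\varphi$, the div-curl theorem~\cite{CLMS} bounds $(\varphi_0\cdot\nabla)\varphi_1$ in the Hardy space $\mathcal H^1(\R^3)$ by $C\|\varphi\|\|\varphi\|_{H^1}$. The bound on $b(\varphi,\varphi,h)$ follows by duality.
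\end{proof}

\subsection{The non-linear problem}
\begin{proposition}\label{propex}
Let $g\in\G$, and suppose that \eqref{Qest} holds with $2\le s<\infty$ and $m\in L^s(0,T)$. Then \eqref{main} has a Leray--Hopf solution.
\end{proposition}

\begin{proof}
Apply the Faedo--Galerkin method to \eqref{weak}, with $u=U+h$ and the basis of eigenfunctions of the form $a$ on $V\subset H$. The approximations satisfy
\[
\frac12\frac d{dt}\|U_j\|^2+|U_j|_a^2=\langle f,U_j\rangle-a(h,U_j)-Q(U_j).
\]
The inequalities of Young and Gronwall give
\[
\|U_j\|_X^2\le Ce^{C\int_0^Tm^s}\Big(\|u_0\|^2+\int_0^T\big[\|f\|_{V'}^2+a(h,h)\big]\Big).
\]
Since $|b(u,u,\varphi)|\le C\|u\|^{1/2}\|u\|_{H^1}^{3/2}\|\varphi\|_{H^1}$, the derivatives $U_j'$ are bounded in $L^{4/3}V'$. By the Aubin--Lions lemma, a subsequence converges to some $U$ weakly in $L^2V$ and strongly in $L^2H$. We may assume that it also converges in $H$, weakly for every $t$ and strongly for $t=0$ and for almost every $t$. It follows that $u=U+h$ is a weak solution.

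In passing to the limit to obtain \eqref{EI}, only the term $Q$ needs comment. By \eqref{Qest} and dominated convergence,
\[
\int_0^T|Q(U_j-U)|\le\Big(\int_0^Tm^s\|U_j-U\|^2\Big)^{1/s}\Big(\int_0^T\|U_j-U\|_{H^1}^2\Big)^{1-1/s}\longrightarrow0.
\]
Moreover, $\int_{t_0}^tQ$ is a bounded quadratic form on the Hilbert space with squared norm $\int_0^T(\|\varphi\|_{H^1}^2+m^s\|\varphi\|^2)$, and $U_j\rightharpoonup U$ in that space. Expanding $Q(U+(U_j-U))$, we get $\int_{t_0}^tQ(U_j)\to\int_{t_0}^tQ(U)$.
\end{proof}

Since $H^{1/2}(\Gamma)\subset L^4(\Gamma)$ for $d=3$, Lemma~\ref{lemQ} and Proposition~\ref{propex} prove Theorem~\ref{th3D}(i).

\subsection{Comparison of solutions with the same flux}
If $d=2$, every weak solution has $U\in L^2V\cap L^4L^4$, and $U'$ lies in the dual space $L^2V'+L^{4/3}L^{4/3}$. Mollification in time then shows that $U\in C([0,T];H)$ and that \eqref{EI} is an equality. The same applies to the difference of two solutions.

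\begin{lemma}\label{lemcomp}
Let $u$ be a Leray--Hopf solution and let $I=(t_0,t_1)$, with $t_0$ admissible. Let $\bar u$ be a weak solution on $I$ with the same flux and with force $f+F$. If $d=2$, assume $F\in L^2V'+L^{4/3}L^{4/3}$. If $d=3$, assume $F\in L^2V'$ and $\bar u\in L^\infty(I;H^1)$. Let $0\le\Lambda\in L^1(I)$ satisfy
\begin{equation}\label{Lam}
2\int_\Omega|\bar u||\varphi||\nabla\varphi|\le\frac12|\varphi|_a^2+\Lambda(t)\|\varphi\|^2\qquad\forall\,\varphi\in V.
\end{equation}
Then $w=u-\bar u$ satisfies
\[
\sup_I\|w\|^2+\int_I|w|_a^2\le Ce^{4\int_I\Lambda}\big(\|w(t_0)\|^2+\|F\|_*^2\big).
\]
One can always take $\Lambda=C\|\bar u\|_{L^4}^4$ if $d=2$, and $\Lambda=C\|\bar u\|_{L^6}^4$ if $d=3$. The constants are independent of $\delta\le1$.
\end{lemma}

\begin{proof}
Let $\bar U=P\bar u$, so that $w=U-\bar U$ takes values in $V$. We claim that
\[
\frac12\|w(t)\|^2+\int_{t_0}^t\big[|w|_a^2+b(u,u,w)-b(\bar u,\bar u,w)+\langle F,w\rangle\big]\le\frac12\|w(t_0)\|^2 .
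\]
For $d=2$ this is the energy equality. For $d=3$ we have $g\in L^\infty(I;H^{1/2})$, so the integrand of \eqref{EI} is summable on $I$ by Lemma~\ref{lemQ}. Also $\bar U\in L^4V$, $\bar U'\in L^2V'$ and $U'\in L^{4/3}V'$. Hence $\bar U$ satisfies the energy equality and $\frac d{dt}(U,\bar U)=\langle U',\bar U\rangle+\langle\bar U',U\rangle$. Combining these two identities with \eqref{EI} proves the claim.

Now $b(u,u,w)-b(\bar u,\bar u,w)=b(\bar u,w,w)-b(w,w,\bar u)$, so \eqref{Lam} gives
\[
\|w(t)\|^2+\int_{t_0}^t|w|_a^2\le\|w(t_0)\|^2+2\|F\|_*\|w\|_X+2\int_{t_0}^t\Lambda\|w\|^2.
\]
We apply Gronwall's lemma and absorb $\|w\|_X$ by Young's inequality. The stated choices of $\Lambda$ come from \eqref{lady} and, for $d=3$, from $\|\varphi\|_{L^3}\le C\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2D}]
The condition $g\in\G$ is necessary by the trace theorems. If it holds, then $h\in X\subset L^4L^4$, and Lemma~\ref{lemQ} and Proposition~\ref{propex} give a solution. Continuity and the energy equality were noted above. Uniqueness is Lemma~\ref{lemcomp} with $F=0$.
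\end{proof}

This proof only requires $\Gamma\in C^{1,1}$, as in~\cite{BR}.

\section{The proof of Theorem~\ref{th3D}(ii)}
We let half of a small spherical vortex slide along the wall, and we inflate it through a source at its centre. The velocity of the vortex is much larger than that of the source, but it is almost tangent to $\Gamma$. A small flux can therefore produce a large kinetic energy.

\subsection{An expanding spherical vortex}
For $0\le\rho\le1$ and $e\in\R^3$, Hill's vortex~\cite{Hill} is
\[
W_{\rho,e}(y)=\begin{cases}(5\rho^2-6|y|^2)\,e+3(e\cdot y)\,y,&|y|\le\rho,\\[2pt]
-\rho^5\,\nabla\big(e\cdot y/|y|^3\big),&|y|>\rho.\end{cases}
\]
It is solenoidal, linear in $e$ and Lipschitz in $(\rho,y)$. Its vorticity is $\omega=15\,(e\times y)\mathbf 1_{|y|<\rho}$. Put $E(y)=y/|y|^3$. For $|e|=1$ we have
\begin{align}
\omega\times(W_{\rho,e}-2\rho^2e)&=\tfrac{45}2\,\nabla\big[(\rho^2-|y|^2)_+\,|e\times y|^2\big],\label{H1}\\
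\partial_\rho W_{\rho,e}+\rho^2\,\omega\times E&=\nabla\pi,\label{H2}
\end{align}
where
\[
\pi=\Big(10\rho-\frac{15\rho^2}{|y|}\Big)e\cdot y\quad\text{for }|y|\le\rho,\qquad
\pi=-\frac{5\rho^4}{|y|^3}\,e\cdot y\quad\text{for }|y|>\rho.
\]
Indeed, in the ball both sides of \eqref{H1} equal
$45[(\rho^2-2|y|^2+(e\cdot y)^2)y-(e\cdot y)(\rho^2-|y|^2)e]$. For \eqref{H2} we use $(e\times y)\times E=-\nabla(e\cdot y/|y|)$. The two expressions for $\pi$ agree on $|y|=\rho$, so $\pi\in H^1_{\rm loc}(\R^3)$.

Identity \eqref{H1} is the classical fact that the vortex travels with velocity $2\rho^2e$. Identity \eqref{H2} says that a point source at its centre merely changes its radius. (A spherical vortex expanding by entrainment was considered by Turner~\cite{Tur}.)

With $\jy=1+|y|$, we can write $W_{\rho,e}=A_1(|y|)e+A_2(|y|)(e\cdot y)y$, where, uniformly in $\rho\le1$,
\begin{equation}\label{A12}
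|A_1|+\jy|A_1'|\le C\jy^{-3},\qquad |A_2|+|y||A_2'|\le C\jy^{-5}.
\end{equation}

\subsection{A pulse of large energy}
\begin{lemma}\label{lemHill}
Let $M\ge1$, $0<\mu<1$, and let $I\subset(0,T)$ be an open interval. For all small $\ell>0$ there is a weak solution $u\in L^\infty H^1\cap C([0,T];L^2)$, with flux $g$ and force $f$, all supported in $I$, such that
\begin{gather*}
\max_t\|u(t)\|\ge cM,\qquad \|f\|_{L^2V'}\le CM\mu^{1/2}+K\ell^{1/2},\\
\|g\|_{L^\infty H^{-1/2}}\le K\ell^{1/2},\qquad
\|g\|_{L^sH^{1/2}}\le K\ell^{\frac2s-\frac12},\qquad
\|g\|_{L^sL^q}\le K\ell^{\frac2s+\frac2q-1}
\end{gather*}
for $1\le s\le\infty$ and $\frac43\le q\le\infty$. The constants $c,C>0$ depend only on $\Omega$ and $\delta$, while $K$ depends also on $M$ and $\mu$.
\end{lemma}

\begin{proof}
Set $B=M\ell^{-3/2}$ and $\vartheta=\mu\ell^2$. Fix $t_*\in I$ and $0\le\rho\in C_c^\infty(0,1)$ with $\max\rho=1$. Below, $\rho$ and $\rho'$ are evaluated at $(t-t_*)/\vartheta$. Let $x_0(t)$ move along a fixed smooth closed curve in $\Gamma$ with speed $2B\rho^2$, and let $e(t)$ be the unit tangent of the curve at $x_0(t)$. Then $\dot x_0=2B\rho^2e$ and $|\dot e|\le CB$. With $y=(x-x_0)/\ell$ and $n_0=n(x_0)$, define in $\overline\Omega$
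\[
u=v+z,\qquad v=B\,W_{\rho,e}(y),\qquad z=\frac\ell\vartheta\,\rho^2\rho'\,E(y-\mu n_0),
\]
and put $g=u\cdot n$. For small $\ell$, the exterior ball condition gives
\begin{equation}\label{ball}
|y-\mu n_0|\ge\mu,\quad\text{and hence}\quad|y-\mu n_0|\ge|y|/2,\qquad\text{for }x\in\overline\Omega.
\end{equation}
So $z$ is a smooth harmonic gradient in $\overline\Omega$, $u$ is solenoidal, and $g$ has zero mean. Furthermore,
\begin{equation}\label{zpt}
|z|\le K\ell^{-1}\jy^{-2},\qquad|\nabla z|\le K\ell^{-2}\jy^{-3}.
\end{equation}

\emph{The energy.} By \eqref{A12} and \eqref{zpt},
\begin{equation}\label{vz}
\|v\|_{H^1}\le CM\ell^{-1},\qquad\|z\|\le K\ell^{1/2},\qquad\|z\|_{H^1}\le K\ell^{-1/2}.
\end{equation}
When $\rho=1$ we have $|v|\ge B$ for $|y|\le\frac12$, so $\|v\|\ge cB\ell^{3/2}=cM$. This proves the lower bound.

\emph{The force.} Write $\equiv$ for equality modulo gradients, which do not contribute to \eqref{weak}. We have $z\equiv0$, $(u\cdot\nabla)u\equiv\curl v\times u$ and $(\dot x_0\cdot\nabla)v\equiv\curl v\times\dot x_0$. Since $\curl v=B\omega/\ell$, identities \eqref{H1} and \eqref{H2} give
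\begin{align*}
\partial_tv+(u\cdot\nabla)u
&\equiv\frac{B^2}\ell\,\omega\times(W_{\rho,e}-2\rho^2e)
+\frac{B\rho'}\vartheta\big[\partial_\rho W_{\rho,e}+\rho^2\omega\times E(y-\mu n_0)\big]+BW_{\rho,\dot e}\\
&\equiv\frac{B\rho^2\rho'}\vartheta\,\omega\times\big[E(y-\mu n_0)-E(y)\big]+BW_{\rho,\dot e}=:F.
\end{align*}
Thus \eqref{weak} holds with $\langle f,\varphi\rangle=(F,\varphi)+a(u,\varphi)$.

We have $|E(y-\mu n_0)-E(y)|\le C\mu|y|^{-3}$. This follows from the mean value theorem if $|y|\ge2\mu$, and from \eqref{ball} otherwise. Therefore
\[
|F|\le\frac{CB\mu}\vartheta\,|y|^{-2}\mathbf 1_{|y|<1}+CB^2\jy^{-3}.
\]
Both functions of $y$ belong to $L^{6/5}(\R^3)$, and $V\subset L^6$. Hence
\[
\|F\|_{L^2V'}\le C\vartheta^{1/2}\ell^{5/2}\Big(\frac{B\mu}\vartheta+B^2\Big)\le CM\mu^{1/2}+CM^2\ell^{1/2}.
\]
By \eqref{vz}, the norm of $a(u,\cdot)$ in $L^2V'$ is at most $C\|u\|_{L^2H^1}\le CM\mu^{1/2}+K\ell^{1/2}$.

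\emph{The flux.} Since $x_0\in\Gamma$ and $e\cdot n_0=0$, on $\Gamma$ we have
\[
|e\cdot n|\le C\ell|y|,\quad|y\cdot n|\le C\ell|y|^2,\quad|\nabla_\Gamma(e\cdot n)|\le C,\quad|\nabla_\Gamma(y\cdot n)|\le C|y|.
\]
For the last bound, note that tangential derivatives of $y$ are orthogonal to $n$. By \eqref{A12}, $|v\cdot n|\le CB\ell\jy^{-2}$ and $|\nabla_\Gamma(v\cdot n)|\le CB\jy^{-3}$. Together with \eqref{zpt} this gives
\[
|g|\le K\ell^{-1}\jy^{-2},\qquad|\nabla_\Gamma g|\le K\ell^{-2}\jy^{-3}.
\]
Thus, at each time, $\|g\|_{L^q}\le K\ell^{2/q-1}$ for $q\ge\frac43$, and $\|g\|_{H^1}\le K\ell^{-1}$. Interpolation gives $\|g\|_{H^{1/2}}\le K\ell^{-1/2}$, and $L^{4/3}(\Gamma)\subset H^{-1/2}(\Gamma)$ gives $\|g\|_{H^{-1/2}}\le K\ell^{1/2}$. It remains to integrate over a time interval of length $\vartheta\le\ell^2$.
\end{proof}

\subsection{Conclusion of the proof}
Take disjoint open intervals $I_1<I_2<\cdots$ accumulating at $T$. Apply Lemma~\ref{lemHill} in $I_k$ with $M=k$ and $\mu=4^{-k}$, taking $\ell_k<1$ so small that $K\ell_k^{1/k}\le2^{-k}$. Let $\bar u$, $g$, $f$ be the sums of the resulting velocities, fluxes and forces. Every bound in the lemma that carries a positive power of $\ell$ is summable in $k$, and so is $M\mu^{1/2}$. Hence $f$ and $g$ have the stated regularity; the exponents $q<\frac43$ are covered by $g\in L^\infty L^{4/3}$.

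For each $T'<T$, the field $\bar u\in L^\infty(0,T';H^1)$ is a weak solution on $(0,T')$ with $\bar u(0)=0$. By Lemma~\ref{lemcomp}, a Leray--Hopf solution would coincide with $\bar u$ on $(0,T)$. This is impossible, since $\bar u\notin L^\infty(0,T;L^2)$. Discarding finitely many pulses makes the data small.\qed

\section{The proof of Theorem~\ref{thfree}}
Without a force, the vorticity must be seeded by the wall. At high Reynolds number, the vorticity created by the Navier condition is carried into the fluid through the inflow region; in planar domains this was proved in~\cite{CC14}. We need a quantitative version in the half-plane. It shows that a short pulse of amplitude $R$, whose flux has squared $L^2H^{1/2}$ norm of order $R$, causes a dissipation of order $R^2$. We then place this planar flow in a thin tube along the wall, in the spirit of the slowly varying solutions of Chemin and Gallagher~\cite{CG}.

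\subsection{A planar pulse}
In this subsection, norms are taken over $\Pi=\{y\in\R^2:y_2>0\}$. Fix $\gamma\in C_c^\infty(\R)$ with zero mean and with $\gamma(y_1)=1+y_1$ near $0$.

\begin{lemma}\label{lemplane}
There are $\theta\in C_c^\infty(0,3)$ and $c,C>0$ with the following property. For all $R\ge1$ and $\ep>0$ there are $\tilde u,\tilde p\in C_c^\infty(\overline\Pi\times(0,\infty))$ such that $\Div\tilde u=0$,
\begin{gather}
\tilde u_2=R\,\theta(Rt)\gamma(y_1),\qquad\partial_1\tilde u_2+\partial_2\tilde u_1=0\qquad\text{on }\{y_2=0\},\label{plbc}\\
\sup_t\|\tilde u\|^2\le CR^2,\qquad cR^2\le\int_0^\infty\|\nabla\tilde u\|^2\,dt\le CR^2,\label{plen}
\end{gather}
and $\tilde r=\partial_t\tilde u-\frac12\Delta\tilde u+(\tilde u\cdot\nabla)\tilde u+\nabla\tilde p$ satisfies $\int_0^\infty\|\tilde r\|\,dt\le\ep$.
\end{lemma}

\begin{proof}
Let $0<\kappa<1$, and take $\theta\in C_c^\infty(0,2+\kappa)$ with $0\le\theta\le1$ and $\theta=1$ on $[1,2]$. For $0<\nu\le1$ we first solve, in $\Pi\times(0,\infty)$,
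\begin{equation}\label{plNS}
\begin{cases}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad\Div u=0,\qquad u(0)=0,\\
u_2=\theta\gamma,\qquad\partial_1u_2+\partial_2u_1=0\qquad\text{on }\{y_2=0\}.
\end{cases}
\end{equation}
Let $\psi\in C_c^\infty(\overline\Pi)$ equal $\int_{-\infty}^{y_1}\gamma+\frac12y_2^2\gamma'(y_1)$ for small $y_2$. Then $G=\theta\,(-\partial_2\psi,\partial_1\psi)$ satisfies both boundary conditions. Reflect the equation for $w=u-G$ across the axis, with $w_1$ even and $w_2$ odd. The result is the Navier--Stokes system in $\R^2$ with a force and with linear terms of lower order, where the force and the coefficients are bounded and compactly supported. It has a unique global solution in the energy class, which is symmetric by uniqueness. The usual bootstrap by maximal regularity gives $w,\partial_tw,\nabla^2w,\nabla p\in L^r(\R^2\times(0,S))$ for all $2\le r<\infty$ and $S<\infty$. This solves \eqref{plNS}. In particular, $\nabla u$ is continuous up to the boundary and vanishes at spatial infinity, locally uniformly in time.

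\emph{Upper bounds.} In this step and the next, constants do not depend on $\nu$, $\kappa$ or $\theta$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfies
\[
\mathcal L\omega:=(\partial_t+u\cdot\nabla-\nu\Delta)\omega=0,\qquad\omega=2\theta\gamma'\ \text{ on }\{y_2=0\},
\]
so $|\omega|\le C$ by the maximum principle. Write $u=U+\theta h$, where $h\in H^1(\Pi)\cap W^{1,\infty}(\Pi)$ is the harmonic gradient with $h_2=\gamma$ on the axis. By reflection, $\|\nabla U\|^2=2\|\D(U)\|^2=\|\omega\|^2$. Testing \eqref{plNS} with $U$ gives
\begin{equation}\label{plE}
\Big|\frac12\frac d{dt}\|U\|^2+\nu\|\nabla U\|^2\Big|
=\theta\,\big|(\omega h^\perp,U)+2\nu(\D(h),\D(U))\big|\le C\theta\,\big(\|U\|+\nu\|\nabla U\|\big).
\end{equation}
Consequently
\begin{equation}\label{plup}
\sup_t\|U\|^2+\nu\int_0^\infty\|\nabla U\|^2\le C.
\end{equation}
The reflection of $U(t)$ is solenoidal, bounded in $L^2(\R^2)$, and has bounded curl. By interior elliptic estimates, $\sup_t\|u(t)\|_{C^{1/2}(\overline\Pi)}\le C$.

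\emph{Lower bound.} By this H\"older bound there is a fixed $r>0$ such that $u_2\ge\frac12$ in the cylinder $\mathcal C=(-r,r)\times(0,r)\times(1,2]$, and $\omega=2$ on its face $y_2=0$. Let
\[
\Psi=y_1^2/r^2+(2-t)+Ny_2,\qquad N\ge1/r.
\]
Then $\mathcal L\Psi\ge N/2-C\ge0$ in $\mathcal C$ for a fixed large $N$. Also $\Psi\ge0$, and $\Psi\ge1$ on the other faces of the parabolic boundary. The maximum principle gives $\omega\ge2-(2+\sup|\omega|)\Psi$ in $\mathcal C$. So $\omega(\cdot,2)\ge1$ on a fixed half-disc centred at the origin. Integrating $\omega=\curl U$ against a fixed non-negative test function supported there, we obtain $\|U(2)\|\ge c_0>0$.

For $t\ge3$, the reflection of $U$ is an unforced solution of finite energy in $\R^2$. Such solutions tend to zero in $L^2$ as $t\to\infty$~\cite{Kato,Mas}. Integrating \eqref{plE} over $(2,\infty)$ and using \eqref{plup}, we find
\[
\nu\int_2^\infty\|\nabla U\|^2\ge\tfrac12c_0^2-C\sqrt\kappa .
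\]
Fix $\kappa$, and then $\theta$, so that the right-hand side is positive. Since $\|\nabla U\|^2=\|\omega\|^2\le2\|\nabla u\|^2$, we have shown that $c\le\nu\int_0^\infty\|\nabla u\|^2\le C$.

\emph{Scaling and truncation.} Take $\nu=1/(2R)$. The pair $u^R=Ru(y,Rt)$, $p^R=R^2p(y,Rt)$ satisfies \eqref{plbc} and \eqref{plen}, with zero residual. Multiply it by $\zeta(t-S)$, where $\zeta$ is a smooth cut-off equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The residual becomes $\zeta'u^R+(\zeta^2-\zeta)(u^R\cdot\nabla)u^R$. It tends to zero in $L^1L^2$ as $S\to\infty$, because $u^R$ is bounded, $\|u^R(t)\|\to0$ and $\nabla u^R\in L^2(\Pi\times(0,\infty))$.

Fix a large $S$, subtract $RG(y,Rt)$ and reflect. Approximate the resulting field in $H^1(\R;L^2)\cap L^2(\R;H^2)$ by solenoidal fields in $C_c^\infty(\R^2\times(0,\infty))$ with the same symmetry, and then add back $RG(y,Rt)$. Likewise, approximate the pressure gradient in $L^2L^2$ by gradients of test functions. The symmetry preserves \eqref{plbc}, and both the norms in \eqref{plen} and the residual converge.
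\end{proof}

\subsection{A pulse of large dissipation}
Fix a short smooth arc in $\Gamma$, with arclength $z$. Near it use Fermi coordinates $x=\Phi(\xi_1,\xi_2,z)$, for $|\xi|,|z|<2r_0$. Here $\xi_1$ is the signed geodesic distance from the arc in $\Gamma$, and $\xi_2$ is the signed distance from $\Gamma$, positive in $\Omega$. We orient them so that $\mathcal R(z)=\nabla\Phi(0,0,z)$ is a rotation.

\begin{lemma}\label{lemtube}
Let $R\ge1$, $0<L\le r_0$, $0<\ep<1$, and let $I\subset(0,T)$ be an open interval. There is a weak solution $u\in C_c^\infty(\overline\Omega\times I)$, with flux $g$ and force $F$, such that:
\begin{itemize}
\item[(a)] $\|g\|_{L^\infty H^{-1/2}}^2\le CR^2L$ and $\|g\|_{L^2H^{1/2}}^2\le CRL$; also $\|g\|_{L^sL^q}\le CR\,\ep^{\frac2s+\frac1q-1}$ if $\frac2s+\frac1q>1$;
\item[(b)] $\int_I\|\nabla u\|^2\ge cR^2L$;
\item[(c)] $\|F\|_*+\|u\|_{L^2L^3}\le C\ep$;
\item[(d)] $2\int_\Omega|u||\varphi||\nabla\varphi|\le\frac14|\varphi|_a^2+\Lambda(t)\|\varphi\|^2$ for all $\varphi\in V$, where $\int_I\Lambda\le CR^4$.
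\end{itemize}
The constants $c,C>0$ depend only on $\Omega$ and $\delta$.
\end{lemma}

\begin{proof}
Take $\tilde u,\tilde p$ from Lemma~\ref{lemplane}. Choose $\chi\in C_c^\infty(0,L)$ with $0\le\chi\le1$, equal to $1$ outside a set so small that
\[
\int\chi^2\ge L/2,\qquad\|\chi^2-\chi\|_{L^2(0,L)}\,\|(\tilde u\cdot\nabla)\tilde u\|_{L^1(0,\infty;L^2(\Pi))}\le\ep.
\]
Fix $t_*\in I$. For small $\ell\le\ep$, evaluate all quantities carrying a tilde at $(\xi/\ell,(t-t_*)/\ell^2)$, and define
\[
u\circ\Phi=\frac{\chi(z)}{\ell}\,\frac{\nabla\Phi}{\det\nabla\Phi}\,(\tilde u_1,\tilde u_2,0)^T,\qquad p\circ\Phi=\frac{\chi(z)}{\ell^2}\,\tilde p.
\]
The field $u$ is the Piola transform of a solenoidal field, so it is solenoidal. Put $g=u\cdot n$.

In the $O(\cdot)$ terms below, constants may depend on $\tilde u$, $\tilde p$ and $\chi$, but not on $\ell$. The field $u$ is supported in a tube of volume $O(\ell^2)$, which meets $\Gamma$ in area $O(\ell)$, and in a time interval of length $O(\ell^2)$. In the tube $\nabla\Phi=\mathcal R(z)+O(\ell)$. A space derivative produces a factor $\ell^{-1}$ only when it falls on $\tilde u$ or $\tilde p$. Therefore
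\begin{gather}
\nabla u=\ell^{-2}\chi\,\mathcal R\begin{pmatrix}\nabla\tilde u&0\\0&0\end{pmatrix}\mathcal R^T+O(\ell^{-1}),\label{gradu}\\
F_1:=\partial_tu-\Div\D(u)+(u\cdot\nabla)u+\nabla p
=\ell^{-3}\,\mathcal R\begin{pmatrix}\chi\tilde r+(\chi^2-\chi)(\tilde u\cdot\nabla)\tilde u\\0\end{pmatrix}+O(\ell^{-2}).\notag
\end{gather}
Hence $\|F_1\|_{L^1L^2}\le C\ep+O(\ell)$. On the boundary part of the tube $n=-\mathcal R(0,1,0)^T+O(\ell)$. By \eqref{plbc} and \eqref{gradu},
\[
F_2:=(\D(u)n)_\tau+\delta^{-1}u_\tau=O(\ell^{-1}),\qquad\text{so that}\qquad\|F_2\|_{L^2(\Sigma)}=O(\ell^{1/2}).
\]
Equation \eqref{weak} holds with the force $\langle F,\varphi\rangle=(F_1,\varphi)+(F_2,\varphi)_\Gamma$. Since also $\|u\|_{L^2L^3}=O(\ell^{2/3})$, (c) holds for small $\ell$. Property (b) follows from \eqref{gradu} and \eqref{plen}.

Next, $\|g\|_{H^{-1/2}}^2\le C\|u\|^2\le CR^2L$. Up to a fixed smooth factor,
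\[
g=-R\ell^{-1}\chi(z)\,\gamma(\xi_1/\ell)\,\theta\big(R(t-t_*)/\ell^2\big).
\]
For small $\ell$ this gives $\|g\|_{H^{1/2}}^2\le C\|g\|_\Gamma\|g\|_{H^1(\Gamma)}\le CR^2L\ell^{-2}$ and $\|g\|_{L^q}\le CR\ell^{1/q-1}$. The flux is supported in a time interval of length $3\ell^2/R$, and (a) follows.

Finally, apply \eqref{lady} on each half-disc $\{|\xi|<r_0,\ \xi_2>0\}$, and then H\"older's inequality in $z$:
\[
\int_\Omega|u||\varphi||\nabla\varphi|\le C\ell^{-1/2}\|\tilde u\|_{L^4(\Pi)}\|\varphi\|^{1/2}\|\varphi\|_{H^1}^{3/2}.
\]
So we can take $\Lambda=C\ell^{-2}\|\tilde u\|_{L^4(\Pi)}^4$. In the half-plane $\|\tilde u\|_{L^4}^4\le C\|\tilde u\|_{L^2}^2\|\nabla\tilde u\|_{L^2}^2$, so \eqref{plen} gives $\int_I\Lambda\le CR^4$.
\end{proof}

\subsection{Conclusion of the proof}
We recall a standard fact on small solutions with $f=0$ and $g=0$. There is $\eta>0$ such that each $v_0\in V$ with $|v_0|_a\le\eta$ generates a global solution $v$ with $|v(t)|_a\le|v_0|_a$. Indeed, the Stokes operator $A$ associated with $a$ satisfies $\|v\|_{H^2}\le C\|Av\|$~\cite{BdV}, so the Galerkin approximations obey
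\[
\frac12\frac d{dt}|v|_a^2+\|Av\|^2\le C|v|_a\|Av\|^2.
\]
We take $\eta\le1$ so small that $|v|_a\le\eta$ also implies $2\int|v||\varphi||\nabla\varphi|\le\frac14|\varphi|_a^2$ on $V$.

Fix $k_0\ge1$ with $k_0^{-3}\le r_0$, and take disjoint open intervals
$I_{k_0}<J_{k_0}<I_{k_0+1}<J_{k_0+1}<\cdots$ accumulating at $T$. Let $u_k,g_k,F_k$ be given by Lemma~\ref{lemtube} in $I_k$, with
\[
R=k,\qquad L=k^{-3},\qquad\ep=\ep_k\le2^{-k},
\]
where $\ep_k$ is chosen below. Then $R^2L=k^{-1}\to0$ and $\sum RL<\infty$. By (a), $g=\sum_kg_k$ has the stated regularity, and its norms tend to zero as $k_0\to\infty$.

Suppose that $u$ is a Leray--Hopf solution with flux $g$, $u_0=0$ and $f=0$. We construct admissible times $t_{k_0}=0$ and $t_{k+1}\in J_k$ such that $u(t_k)\in V$ and
\begin{equation}\label{ind}
|u(t_k)|_a\le\eta\,(1-2^{-k}).
\end{equation}
Given $t_k$, let $v$ be the small solution with $v(t_k)=u(t_k)$. On $(t_k,\sup J_k)$, the field $\bar u=v+u_k$ is a weak solution with flux $g$ and force
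\[
\langle F,\varphi\rangle=\langle F_k,\varphi\rangle+b(u_k,v,\varphi)-b(v,\varphi,u_k).
\]
The last two terms are bounded by $C\|u_k\|_{L^3}\|v\|_{H^1}\|\varphi\|_{H^1}$, so $\|F\|_*\le C\ep_k$ by (c). By (d) and the choice of $\eta$, \eqref{Lam} holds with $\int\Lambda\le Ck^4$. Lemma~\ref{lemcomp} gives, for $w=u-v-u_k$,
\begin{equation}\label{wsmall}
\int_{t_k}^{\sup J_k}|w|_a^2\le Ce^{Ck^4}\ep_k^2<\eta^24^{-k-1}|J_k|.
\end{equation}
The last inequality is our choice of $\ep_k$; note that it does not depend on $u$. By \eqref{wsmall} there is an admissible $t_{k+1}\in J_k$ with $|w(t_{k+1})|_a\le\eta2^{-k-1}$. Since $u_k=0$ on $J_k$, \eqref{ind} holds for $k+1$.

Now $u_k=u-v-w$ on $I_k$. By (b), \eqref{wsmall} and $|v|_a\le\eta$,
\[
\int_{I_k}\|\nabla u\|^2\ge\frac c{3k}-C|I_k|-C|J_k|.
\]
Summing over $k$ we find $\int_0^T\|\nabla u\|^2=\infty$, a contradiction.\qed

\section{The proof of Theorem~\ref{thlim}}\label{seclim}
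In this section $d=2$, and all constants are independent of $\delta\in(0,1]$. We set
\[
Y_\beta=L^2(0,T;H^{1/2}(\Gamma))\cap H^\beta(0,T;L^2(\Gamma)).
\]

\subsection{The linear evolution problem}
The energy method loses a factor $\delta^{-1/2}$ on a tangential boundary datum. A quarter of a time derivative removes this loss.

\begin{lemma}\label{lemlin}
Let $0\le\beta\le\frac14$, and let $k\in Y_\beta$ be a tangential field. The solution $z\in L^2V\cap C([0,T];H)$ of
\[
\frac d{dt}(z,\varphi)+a(z,\varphi)=\frac1\delta(k,\varphi)_\Gamma\quad\forall\,\varphi\in V,\qquad z(0)=0,
\]
satisfies $\|z\|_{L^2(\Sigma)}\le\|k\|_{L^2(\Sigma)}$ and $\|z\|_X\le C\delta^{2\beta-\frac12}\|k\|_{Y_\beta}$.
\end{lemma}

\begin{proof}
We first note that, for $\lambda\ge1$, each tangential $k_0\in H^{1/2}(\Gamma)$ is the trace of some $K\in V$ with
\begin{equation}\label{lift}
\|K\|_{H^1}^2+\lambda\|K\|^2\le C\big(\|k_0\|_{H^{1/2}}^2+\lambda^{1/2}\|k_0\|_\Gamma^2\big).
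\end{equation}
Near a component of $\Gamma$, let $x_1$ be arclength and $x_2$ the distance to $\Gamma$. Expand the tangential component of $k_0$ in a Fourier series $\sum_jc_je^{i\mu_jx_1}$, and put
\[
\psi=\chi(x_2)\,x_2\sum_jc_je^{i\mu_jx_1-\rho_jx_2},\qquad\rho_j=(\mu_j^2+\lambda)^{1/2},
\]
where $\chi$ is a fixed cut-off equal to $1$ near $0$. Parseval's identity gives $\|\psi\|_{H^2}^2+\lambda\|\psi\|_{H^1}^2\le C\sum\rho_j|c_j|^2$. So we can take $K=\pm\nabla^\perp\psi$, summed over the components.

Extend $k$ by zero to all times. Since $\beta<\frac12$, this extension is bounded in $H^\beta$. Continue $z$ as a solution for $t>T$, and by zero for $t<0$. By coercivity $z\in L^2(\R;V)$, and its Fourier transform in time satisfies
\[
i\xi(\hat z,\varphi)+(\D(\hat z),\D(\varphi))+\frac1\delta(\hat z-\hat k,\varphi)_\Gamma=0.
\]
Taking $\varphi=\hat z$ and the real part, we get $|\hat z|_a^2\le\delta^{-1}\|\hat k\|_\Gamma^2$. This proves the first assertion. Next, let $K$ be the lifting of $\hat k(\xi)$ with $\lambda=1+|\xi|$, and take $\varphi=\hat z-K$. Then
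\[
i\xi\|\varphi\|^2+|\varphi|_a^2=-i\xi(K,\varphi)-(\D(K),\D(\varphi)).
\]
The modulus of the left-hand side is at least $(|\xi|\|\varphi\|^2+|\varphi|_a^2)/\sqrt2$. Hence $|\varphi|_a^2\le C(\lambda\|K\|^2+\|K\|_{H^1}^2)$. Using \eqref{lift} and keeping the better of the two estimates, we find
\[
\|\hat z\|_{H^1}^2\le C\|\hat k\|_{H^{1/2}}^2+C\min\{\lambda^{1/2},\delta^{-1}\}\|\hat k\|_\Gamma^2.
\]
The minimum is at most $\lambda^{2\beta}\delta^{4\beta-1}$, so $\|z\|_{L^2H^1}\le C\delta^{2\beta-1/2}\|k\|_{Y_\beta}$.

It remains to show that $\sup_{[0,T]}\|z\|\le C\|z\|_{L^2H^1}$. Let $V_0=V\cap H_0^1$. Test functions in $V_0$ do not see the boundary terms, so $\sup_{[0,T]}\|z\|_{V_0'}\le C\|z\|_{L^2H^1}$. For the same reason, $\omega=\curl z$ solves $\partial_t\omega=\frac12\Delta\omega$ in $\Omega$, so $\|\partial_t\omega\|_{L^2H^{-2}}\le C\|\omega\|_{L^2L^2}$. Since $[L^2,H^{-2}]_{1/2}=H^{-1}$, the trace theorem of \cite[Chapter~1]{LM} gives $\sup_{[0,T]}\|\omega\|_{H^{-1}}\le C\|z\|_{L^2H^1}$. Finally,
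\[
\|z\|\le C\big(\|\curl z\|_{H^{-1}}+\|z\|_{V_0'}\big)\qquad\forall\,z\in H.
\]
Indeed, the first term controls the projection of $z$ onto $\nabla^\perp H_0^1(\Omega)$. The orthogonal complement of this space in $H$ has finite dimension, and $\|\cdot\|_{V_0'}$ is a norm on it.
\end{proof}

\subsection{Comparison with the no-slip solution}
It is classical that $v\in L^2H^2\cap H^1(0,T;L^2)$. The parabolic trace theorem \cite[Chapter~4]{LM} then gives $\sigma\in Y_{1/4}$. Integrating by parts,
\begin{equation}\label{veq}
\frac d{dt}(v,\varphi)+a(v,\varphi)+b(v,v,\varphi)=(f,\varphi)+(\sigma,\varphi)_\Gamma\qquad\forall\,\varphi\in V.
\end{equation}
Let $h$ be the harmonic lifting of $g$. The map $g\mapsto h_\tau$ is the tangential derivative of the Neumann-to-Dirichlet map, so it is bounded on $L^2(\Gamma)$ and on $H^{1/2}(\Gamma)$. Thus $h_\tau\in Y_\beta$.

Let $z$ be given by Lemma~\ref{lemlin} with $k=-\delta\sigma-\delta^\alpha h_\tau$, and set
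\[
\bar u=v+z+\delta^\alpha h,\qquad\ep_\delta=\delta+\delta^{\alpha+2\beta-\frac12}\le2\delta^{1/2}.
\]
Applying the lemma separately to the two parts of $k$, we obtain
\begin{equation}\label{ubar}
\|\bar u-v\|_X\le C\ep_\delta,\qquad\|\bar u_\tau\|_{L^2(\Sigma)}\le C\delta.
\end{equation}
By \eqref{veq} and the choice of $k$, the boundary terms cancel in the equation for $\bar u$. So $\bar u$ is a weak solution with flux $\delta^\alpha g$, initial datum $u_0$ and force $f+F$, where
\[
\langle F,\varphi\rangle=\delta^\alpha(\D(h),\D(\varphi))+b(\bar u,\bar u,\varphi)-b(v,v,\varphi).
\]
By \eqref{lady} and \eqref{ubar}, $\bar u$ is bounded in $L^4L^4$ and
\[
\|F\|_*\le C\delta^\alpha+C(\|\bar u\|_X+\|v\|_X)\|\bar u-v\|_X\le C\ep_\delta.
\]
Lemma~\ref{lemcomp} now yields
\[
\|u_\delta-\bar u\|_X^2+\frac1\delta\|(u_\delta-\bar u)_\tau\|_{L^2(\Sigma)}^2\le C\ep_\delta^2 .
\]
Together with \eqref{ubar}, this proves the two upper bounds.

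For the lower bound, subtract \eqref{veq} from the equation \eqref{weak} for $u_\delta$. Since $u_\delta\to v$ in $X$,
\[
\int_0^T\zeta(t)\,\big(\delta^{-1}(u_\delta)_\tau+\sigma,\varphi\big)_\Gamma\,dt\longrightarrow0\qquad\forall\,\zeta\in C_c^\infty(0,T),\ \varphi\in V.
\]
The family $\delta^{-1}(u_\delta)_\tau$ is bounded in $L^2(\Sigma)$, and the traces of $V$ are dense among tangential fields. Hence $\delta^{-1}(u_\delta)_\tau\rightharpoonup-\sigma$ in $L^2(\Sigma)$. As $v=0$ on $\Sigma$, we conclude that
\[
\|\sigma\|_{L^2(\Sigma)}\le\liminf_{\delta\to0}\delta^{-1}\|(u_\delta-v)_\tau\|_{L^2(\Sigma)}\le C\liminf_{\delta\to0}\delta^{-1}\|u_\delta-v\|_X .
\]
This completes the proof of Theorem~\ref{thlim}.\qed

\end{document}
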